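\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}[section]

\begin{document}
\title[The threshold for the Adimurthi-Druet inequality]{The existence threshold for extremals of the Adimurthi-Druet inequality on general planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adimurthi-Druet inequality depends on a parameter $\alpha\in[0,\lambda_1)$. It has extremals for small $\alpha$, and Mancini and Thizy showed that it has none for $\alpha$ near $\lambda_1$. We treat the whole range of parameters, on every smooth bounded planar domain and with no assumption on its shape or topology. There is $\alpha^*\in(0,\lambda_1)$ such that extremals exist if and only if $\alpha\le\alpha^*$. For $\alpha\ge\alpha^*$, the best constant is given explicitly by the Robin function of $\Delta-\alpha$, and its graph has a corner at $\alpha^*$. The proof transplants a hypothetical extremal to a maximum point of the Robin function, with explicit, non-asymptotic control of the errors.
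\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Omega\subset\mathbb R^2$ is smooth, bounded and connected, $H^1_0=H^1_0(\Omega)$, $\Delta=-\partial_{xx}-\partial_{yy}$, and $\lambda_1$ is the first Dirichlet eigenvalue of $\Delta$ in $\Omega$. Sharpening Moser's inequality \cite{Moser}, Adimurthi and Druet \cite{AD} proved that
\begin{equation}\label{AD}
C_\alpha(\Omega)=\sup_{u\in H^1_0,\ \|\nabla u\|_2=1}\int_\Omega\exp\left(4\pi u^2(1+\alpha\|u\|_2^2)\right)dx
\end{equation}
is finite for $0\le\alpha<\lambda_1$ and infinite for $\alpha\ge\lambda_1$.

For which $\alpha$ is this supremum attained? It is attained for $\alpha=0$, by Carleson-Chang \cite{CC}, Struwe \cite{Struwe} and Flucher \cite{Flucher}, and for small $\alpha$, by Lu-Yang \cite{LY}. The question for larger $\alpha$ was recorded as open by Yang \cite{Yang}. Mancini and Thizy \cite{MT} then showed that there is no extremal when $\alpha$ is close to $\lambda_1$. These results concern the two ends of the interval. They leave open what happens in between, and in particular whether extremals may disappear and then reappear.

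Let $G_\alpha$ be the Dirichlet Green's function of $\Delta-\alpha$ in $\Omega$. We define $\rho_\alpha(x)$ and $\rho_\alpha$ by
\begin{equation}\label{rho}
4\pi G_\alpha(x,x')=\log\frac{\rho_\alpha(x)^2}{|x-x'|^2}+o(1)\ \text{ as }x'\to x\,,\qquad \rho_\alpha=\max_{x\in\Omega}\rho_\alpha(x)\,.
\end{equation}
Thus $\log\rho_\alpha(x)^2$ is the Robin function of $\Delta-\alpha$.

\begin{thm}[Existence threshold]\label{MainThm}
For every smooth, bounded and connected $\Omega\subset\mathbb R^2$, there is $\alpha^*\in(0,\lambda_1)$ with the following properties.
\begin{enumerate}
\item For $\alpha\in[0,\lambda_1)$, the supremum \eqref{AD} is attained if and only if $\alpha\le\alpha^*$.
\item We have $C_\alpha(\Omega)>|\Omega|+\pi e\rho_\alpha^2$ for $0<\alpha<\alpha^*$, and
$$C_\alpha(\Omega)=|\Omega|+\pi e\rho_\alpha^2\quad\text{for }\alpha^*\le\alpha<\lambda_1\,.$$
\item The function $\alpha\mapsto C_\alpha(\Omega)$ is not differentiable at $\alpha^*$.
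\end{enumerate}
\end{thm}

The proof also gives a linear criterion for existence: an extremal exists whenever $4\pi\alpha\|G_\alpha(x,\cdot)\|_2^2\le3/2$ at some maximum point $x$ of $\rho_\alpha(\cdot)$. It shows as well that the extremals do not concentrate as $\alpha\uparrow\alpha^*$. They are overtaken at $\alpha^*$ by a separate, concentrating family, and this causes the corner in (3).

Transitions between existence and non-existence have been studied for other inequalities of Moser-Trudinger type. See Ishiwata \cite{Ishiwata}, Thizy \cite{Thizy}, Ibrahim-Masmoudi-Nakanishi-Sani \cite{IMNS} and Chen-Jiang-Lu-Zhu \cite{CJLZ}. When the functional is monotone in the perturbation and the level of non-compactness does not depend on it, the set of existence is automatically ordered. This is not the situation in \eqref{AD}, where the supremum and the concentration level both increase with $\alpha$. Moreover, on a general domain they may be governed by different parts of $\Omega$. Energy expansions such as those of \cite{MT} cannot be used to compare them, since the relevant extremals do not blow up.

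We compare the growth rates of the two quantities instead. Suppose that the value of an extremal grows in $\alpha$ at least as fast as the concentration level. We extract a one-dimensional profile from this extremal and transplant it to a maximum point of the Robin function. Past an explicit value of the parameter, the resulting function is strictly better than the extremal, which is absurd.

Several tools are borrowed. Transplantation along the level sets of a Green's function is due to Hersch \cite{Hersch} and was used for $\alpha=0$ by Flucher \cite{Flucher}. The extraction of the profile is a duality argument; another use of duality for Moser's problem is in Li-Sun \cite{LS}. The extraction also relies on the idea that the square of a Green kernel is again a potential kernel, which comes from Dellacherie, Mart\'inez, San Mart\'in and their collaborators \cite{DMS,DDMSV}. We prove the version that we need.

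Section \ref{SectProof} deduces Theorem \ref{MainThm} from Proposition \ref{MainProp}. That proposition is stated and proved in Section \ref{SectProp}.

\section{Proof of Theorem \ref{MainThm}}\label{SectProof}
For $\alpha\in(0,\lambda_1)$, we set
$$J_\alpha(u)=\int_\Omega\left(e^{4\pi u^2(1+\alpha\|u\|_2^2)}-1\right)dx\,,\qquad Q_\alpha(v)=\frac1{4\pi}\int_\Omega\left(|\nabla v|^2-\alpha v^2\right)dx\,,$$
$$\Sigma_\alpha=C_\alpha(\Omega)-|\Omega|\,,\qquad L_\alpha=\pi e\rho_\alpha^2\,,\qquad\beta_\alpha=\frac{\alpha\rho_\alpha^2}4\,.$$
The function $\alpha\mapsto\Sigma_\alpha$ is a finite supremum of convex functions, so it is convex and continuous. By the resolvent identity, $\partial_\alpha\log\rho_\alpha(x)^2=4\pi\|G_\alpha(x,\cdot)\|_2^2$. This quantity is continuous in $(\alpha,x)$, increasing in $\alpha$, and bounded as long as $\alpha$ stays away from $\lambda_1$. Since $\rho_0(x)\to0$ at $\partial\Omega$, the maximum in \eqref{rho} is attained in a compact set, locally uniformly in $\alpha$. Hence $\log L_\alpha$ is convex and increasing, and its left derivative is the least value of $\partial_\alpha\log\rho_\alpha(x)^2$ over the maximum points $x$. So there is a maximum point $x_\alpha$ such that
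\begin{equation}\label{a}
a_\alpha:=\alpha\,\partial_\alpha^-\log L_\alpha=4\pi\alpha\|G_\alpha(x_\alpha,\cdot)\|_2^2\,.
\end{equation}
The number $a_\alpha$ increases with $\alpha$ and tends to $0$ as $\alpha\to0$.

It suffices to consider $u\ge0$ in \eqref{AD}. To such a $u$ we associate $\eta=\alpha\|u\|_2^2\in(0,1)$ and $v=\sqrt{4\pi(1+\eta)}\,u$. Then
\begin{equation}\label{uv}
J_\alpha(u)=\int_\Omega(e^{v^2}-1)\,dx\,,\quad Q_\alpha(v)=1-\eta^2\,,\quad\frac\alpha{4\pi}\int_\Omega v^2dx=\eta(1+\eta)\,,
\end{equation}
and
\begin{equation}\label{X}
X_\alpha(u):=\alpha\,\partial_\alpha\log J_\alpha(u)=\frac\eta{1+\eta}\,\frac{\int_\Omega v^2e^{v^2}dx}{\int_\Omega(e^{v^2}-1)\,dx}\,.
\end{equation}
Finally, for any nonzero $v\ge0$ in $H^1_0$, we define $c_\alpha(v)>0$ by
\begin{equation}\label{c}
c_\alpha(v)^2=Q_\alpha(v)\,\frac{\int_\Omega(e^{v^2}-1)\,dx}{\int_\Omega v^2(e^{v^2}-1)\,dx}\,.
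\end{equation}
Below, (a)--(d) refer to the four assertions of Proposition \ref{MainProp}.

\medskip\noindent\emph{An alternative.} Let $\alpha_k\to\alpha\in(0,\lambda_1)$, $u_k\ge0$, $\|\nabla u_k\|_2=1$, $J_{\alpha_k}(u_k)\to\Sigma_\alpha$ and $u_k\rightharpoonup u$. Let $\eta_k,v_k$ be associated with $(\alpha_k,u_k)$.

If $u\ne0$, then $e^{4\pi u_k^2}$ is bounded in $L^p$ for all $p<(1-\|\nabla u\|_2^2)^{-1}$, by Lions \cite[Theorem I.6]{Lions}. Since $1+\alpha\|u\|_2^2$ is below this bound, $J_\alpha(u)=\Sigma_\alpha$. This forces $\|\nabla u\|_2=1$, so $u$ is an extremal.

If $u=0$, then $\eta_k\to0$ and $\int_{\{v_k\le M\}}(e^{v_k^2}-1)\,dx\to0$ for each $M$. Hence $c_{\alpha_k}(v_k)\to0$.

Take $\alpha_k=\alpha$. In the second case, (c) gives $\Sigma_\alpha\le L_\alpha$. Therefore
\begin{equation}\label{exist}
\Sigma_\alpha>L_\alpha\implies\eqref{AD}\text{ has an extremal.}
\end{equation}

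\noindent\emph{Definition of $\alpha^*$.} By (a), $\Sigma_\alpha\ge L_\alpha$, with strict inequality for small $\alpha>0$. By \cite[Theorem 1.1]{MT}, there is no extremal for $\alpha$ near $\lambda_1$, so $\Sigma_\alpha=L_\alpha$ there. Thus
$$\alpha^*=\min\{\alpha\in(0,\lambda_1):\ \Sigma_\alpha=L_\alpha\}$$
is well defined. Extremals exist for $0<\alpha<\alpha^*$ by \eqref{exist}, and for $\alpha=0$ by \cite{Flucher}. By (a) and the monotonicity of $a_\alpha$,
\begin{equation}\label{large}
a_\alpha>3/2\quad\text{for all }\alpha\in[\alpha^*,\lambda_1)\,.
\end{equation}

\noindent\emph{Non-existence above $\alpha^*$.} Suppose that there is an extremal for some $\alpha_1>\alpha^*$. If $\Sigma_\alpha/L_\alpha\equiv1$ on $[\alpha^*,\alpha_1]$, let $\alpha_2=\alpha_1$. Otherwise, let $\alpha_2$ maximize this quotient on $[\alpha^*,\alpha_1]$. In both cases $\alpha_2>\alpha^*$, there is an extremal $u$ at $\alpha_2$, and
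$$\frac{J_\alpha(u)}{L_\alpha}\le\frac{\Sigma_\alpha}{L_\alpha}\le\frac{J_{\alpha_2}(u)}{L_{\alpha_2}}\quad\text{for }\alpha\in[\alpha^*,\alpha_2]\,.$$
Taking the left derivative at $\alpha_2$ gives $X_{\alpha_2}(u)\ge a_{\alpha_2}$. This contradicts \eqref{large} and (d). So there is no extremal for $\alpha>\alpha^*$, and assertion (2) follows from \eqref{exist}.

\medskip\noindent\emph{Existence at $\alpha^*$.} Let $u_k\ge0$ be extremals for $\alpha_k\uparrow\alpha^*$. By the alternative, it is enough to exclude $u_k\rightharpoonup0$. Suppose that this happens, so that $c_k=c_{\alpha_k}(v_k)\to0$. The number $X_{\alpha_k}(u_k)\Sigma_{\alpha_k}/\alpha_k$ is a subgradient of $\alpha\mapsto\Sigma_\alpha$ at $\alpha_k$. Hence $X_{\alpha_k}(u_k)\to X<\infty$ along a subsequence, and \eqref{uv}--\eqref{c} give $\eta_k/c_k^2\to X$.

For fixed $\alpha\in(0,\alpha^*)$, we have $Q_\alpha(v_k)=1-\eta_k^2+(1-\alpha/\alpha_k)\eta_k(1+\eta_k)$ and $c_\alpha(v_k)/c_k\to1$. Applying (c) with the parameter $\alpha$, we get
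$$L_{\alpha^*}\exp\left(-(1-\alpha/\alpha^*)X\right)\le L_\alpha\,.$$
Letting $\alpha\uparrow\alpha^*$ yields $X\ge a_{\alpha^*}>3/2$.

Next we apply (c) with the parameter $\alpha_k$ and use $\Sigma_{\alpha_k}\ge L_{\alpha_k}$. This gives
$$1+\frac{\eta_k^2}{c_k^2}\le\frac{\eta_k(1+\eta_k)}{e\beta_{\alpha_k}}+1+c_k^2+o(c_k^2)\,.$$
Dividing by $c_k^2$, we obtain $X^2\le1+X/(e\beta_{\alpha^*})$. By (b) and \eqref{large}, this implies $X^2\le1+0.78X$, which is false for $X\ge3/2$. Assertion (1) is proved.

\medskip\noindent\emph{The corner.} Let $u\ge0$ be an extremal at $\alpha^*$. By (d) and assertion (2), at $\alpha=\alpha^*$ we have
$$\alpha\,\partial_\alpha^-\log\Sigma_\alpha\le X_\alpha(u)<a_\alpha\le\alpha\,\partial_\alpha^+\log\Sigma_\alpha\,.$$
This gives (3) and completes the proof of Theorem \ref{MainThm}.

\section{Transplantation estimates for \eqref{AD}}\label{SectProp}
We let $\mu=e^{-2\gamma}=0.31523\ldots$, where $\gamma$ is Euler's constant.

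\begin{prop}\label{MainProp}
Let $\alpha\in(0,\lambda_1)$.
\begin{itemize}
\item[(a)] We have $\Sigma_\alpha\ge L_\alpha$, and the inequality is strict if $a_\alpha\le3/2$.
\item[(b)] We have $\beta_\alpha\ge\mu a_\alpha$. In particular, $1/(e\beta_\alpha)<0.78$ if $a_\alpha>3/2$.
\item[(c)] For every nonzero $v\ge0$ in $H^1_0$, with $c=c_\alpha(v)$,
$$\exp\left(\frac{1-Q_\alpha(v)}{c^2}\right)\int_\Omega(e^{v^2}-1)\,dx\le\int_\Omega v^2dx+L_\alpha\left(1+c^2+o(c^2)\right)$$
as $c\to0$, uniformly in $v$ and $\alpha$.
\item[(d)] If $a_\alpha>3/2$, then every extremal $u\ge0$ for \eqref{AD} satisfies $X_\alpha(u)<a_\alpha$.
\end{itemize}
\end{prop}

These statements are invariant under dilations of $\Omega$, so we assume that $\rho_\alpha=1$. We write $a=a_\alpha$ and $\beta=\beta_\alpha=\alpha/4$. We measure areas by $ds=dx/\pi$, so that $L_\alpha$ corresponds to $e$. We denote by $f^*(s)$, $s>0$, the decreasing rearrangement of $f$ with respect to this measure. With $I_0,K_0$ the modified Bessel functions, we let
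$$\Gamma(x,x')=\frac1{2\pi}K_0\left(2\sqrt\mu\,|x-x'|\right)=\frac1{4\pi}\log\frac1{|x-x'|^2}+o(1)\quad(x'\to x)$$
be the Green's function of $\Delta+4\mu$ in $\mathbb R^2$. The first step removes the dependence on the geometry of $\Omega$.

\begin{Step}\label{StGreen}
We have $G_\alpha\le\Gamma$ in $\Omega\times\Omega$, and {\rm(b)} holds.
\end{Step}

\begin{proof}[Proof of Step \ref{StGreen}]
For $\varphi\in C_c^\infty(\Omega)$ and a weight $m\in L^1_{loc}$, let
$$E(m,\varphi)=\int m\left(|\nabla\varphi|^2-(\alpha+4\mu)\varphi^2\right)dx\,.$$
Let $f\ge0$ be a nonzero function in $C_c^\infty(\Omega)$, and let $w=\Gamma f$. Integration by parts gives $4\pi Q_\alpha(\varphi w)=E(w^2,\varphi)+\int\varphi^2wf\,dx$. Since $\langle f,G_\alpha f\rangle$ is the supremum of $2\int f\psi\,dx-4\pi Q_\alpha(\psi)$ over $\psi\in C_c^\infty(\Omega)$, we get
\begin{equation}\label{D}
D(f):=\langle f,(\Gamma-G_\alpha)f\rangle=\inf_\varphi\Big\{E(w^2,\varphi)+\int(\varphi-1)^2wf\,dx\Big\}\,.
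\end{equation}
Fix $\varphi\ne0$ and $x\in\Omega$. By homogeneity,
$$E(w^2,\varphi)+\int(\varphi-\varphi(x))^2wf\ge\varphi(x)^2D(f)\,.$$
Let $f$ run through standard mollifiers centered at $x$. Then $w\to\Gamma(x,\cdot)$ in $L^2$, the integral tends to $0$, and $4\pi D(f)\to-\log\rho_\alpha(x)^2\ge0$. Therefore
\begin{equation}\label{pole}
E(\Gamma(x,\cdot)^2,\varphi)\ge0\quad\text{for all }x\in\Omega\,.
\end{equation}

We claim that
\begin{equation}\label{super}
E(w^2,\varphi)\ge0\ \text{ for all smooth }w>0\text{ with }(\Delta+4\mu)w\ge0\text{ in }\mathbb R^2\,.
\end{equation}
Let $A=\operatorname{supp}\varphi$ and $\mathcal Tn=\int_A\Gamma(x,\cdot)^2n(x)\,dx$. The operator $\mathcal T$ is compact on $C(A)$. For $\varepsilon>0$, Schauder's theorem on the set $\{0\le n\le w^2/\varepsilon\}$ gives $n\in C(A)$ with
$$\varepsilon n=(w^2-\mathcal Tn)_+\quad\text{in }A\,.$$
Then $n\not\equiv0$, and $\mathcal Tn\le w^2$ on $\operatorname{supp}n$.

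Given $x'\in A$, let $f=\Gamma(\cdot,x')\,n/\sqrt{\mathcal Tn(x')}\in L^2(A)$. By the Cauchy-Schwarz inequality, $\Gamma f\le\sqrt{\mathcal Tn}\le w$ on $\operatorname{supp}f$. The function $\Gamma f$ is continuous and vanishes at infinity, so the maximum principle gives $\Gamma f\le w$ everywhere. At $x'$, this reads $\mathcal Tn(x')\le w(x')^2$.

Hence $w^2-\mathcal Tn=\varepsilon n$ in $A$. Moreover $\int_An\,dx\le\max_Aw^2/\min_{A\times A}\Gamma^2$. So $\mathcal Tn\to w^2$ in $L^1(A)$ as $\varepsilon\to0$. Since $E(\mathcal Tn,\varphi)\ge0$ by \eqref{pole} and Fubini's theorem, \eqref{super} follows.

Now let $f_1,f_2\ge0$ be nonzero in $C_c^\infty(\Omega)$ and let $w_i=\Gamma f_i$. The geometric mean of two positive supersolutions is a supersolution, so $E(w_1w_2,\varphi)\ge0$ by \eqref{super}. Then \eqref{D} gives $D(f_1+f_2)\ge D(f_1)+D(f_2)$, that is, $\langle f_1,(\Gamma-G_\alpha)f_2\rangle\ge0$. This proves that $G_\alpha\le\Gamma$.

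Finally, $\|\Gamma(x,\cdot)\|_2^2=1/(16\pi\mu)$, so \eqref{a} gives $a\le\beta/\mu$. Since $1/(e\mu)<1.17$, we get (b).
\end{proof}

We call \emph{$c$-profile} a bounded, concave, nondecreasing function $y$ on $[0,\infty)$ with $y(0)=0$, $y'\le c$ and $\int_0^\infty y'^2dt=1$. Such a function satisfies $y'\le y/t\le c$ and $y^2\le t$. We set
$$F(r)=e^{r^2}-1-r^2\,,\qquad\mathcal F(y)=\int_0^\infty F(y(t))e^{-t}dt\,.$$
We have $F'(y)=2y(e^{y^2}-1)$ and $e^{y^2}-1-y^2\le(y^2/t)^2(e^t-1-t)$. Hence every $c$-profile satisfies
\begin{equation}\label{Psi}
\frac{y(t)}t\,F'(y(t))\le\Psi(t):=2t^3\left(c^4+c^6(e^t-1-t)\right).
\end{equation}
The next step passes from a function on $\Omega$ to a profile.

\begin{Step}\label{StProfile}
Let $v\ge0$ be nonzero in $H^1_0$. Let $c=c_\alpha(v)$, $Q=Q_\alpha(v)$ and $\Sigma=\int(e^{v^2}-1)\,ds$. There is a $c$-profile $y$ such that, for all $\lambda\in(0,1]$,
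\begin{equation}\label{down}
\mathcal F(\lambda y)\ge\Sigma\exp\left(\frac{\lambda^2-Q}{c^2}\right)-\int v^2ds-10c^4-72c^6\,.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StProfile}]
Write $\xi=2\sqrt{\mu s}$. For $s'\le s$, the mean of $4\pi\Gamma(x,x')$ over $|x|^2=s$, $|x'|^2=s'$ is $2I_0(2\sqrt{\mu s'})K_0(\xi)$. This is at most
\begin{equation}\label{h}
h(s):=2I_0(\xi)K_0(\xi)=\frac4\pi\int_0^{\pi/2}K_0(2\xi\sin\theta)\,d\theta\,.
\end{equation}
The function $h$ is a decreasing bijection of $(0,\infty)$. We denote its inverse by $S$.

Let $p=e^{v^2}-1$, $\nu=pv$ and $P=\int pv^2ds$, so that $c^2=Q\Sigma/P$. The Cauchy-Schwarz inequality for $Q_\alpha$, Step \ref{StGreen} and Riesz's rearrangement inequality give
$$\frac{P^2}Q\le\iint4\pi G_\alpha\,\nu\,\nu\,ds\,ds'\le W:=\iint\min\left(h(s),h(s')\right)\nu^*(s)\nu^*(s')\,ds\,ds'\,.$$
We define
$$y(t)=W^{-1/2}\int_0^\infty\min(t,h(s))\,\nu^*(s)\,ds\,,\qquad w(s)=y(h(s))\,.$$
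Then $y$ is bounded, concave and nondecreasing, $y(0)=0$ and $\int y'^2dt=1$. Moreover $y'\le W^{-1/2}\int\nu\,ds\le\sqrt{P\Sigma/W}\le c$, so $y$ is a $c$-profile. Since $\int p^*v^*w\,ds=\sqrt W$, the Cauchy-Schwarz inequality gives
$$\int p^*w^2ds\ge W/P\ge P/Q\,.$$
With $d=\lambda^2w^2-(v^*)^2$, we have $F(\lambda w)\ge F(v^*)+p^*(e^d-1)$. Jensen's inequality for the measure $p^*ds/\Sigma$ then yields
\begin{equation}\label{Jensen}
\int F(\lambda w)\,ds\ge\Sigma\exp\left(\frac{\lambda^2-Q}{c^2}\right)-\int v^2ds\,.
\end{equation}
On the other hand, the layer cake formula and \eqref{Psi} give
\begin{equation}\label{cake}
\int F(\lambda w)\,ds-\mathcal F(\lambda y)\le\int_0^\infty\Psi(\tau)\left(S(\tau)-e^{-\tau}\right)_+d\tau\,.
\end{equation}

We claim that
\begin{equation}\label{S}
S(\tau)-e^{-\tau}\le\begin{cases}2\tau^{-2}&\text{if }\tau\le1.02\,,\\1.78\,e^{-\tau}&\text{if }1.02\le\tau\le2.3\,,\\1.02\,(\tau+1)e^{-2\tau}&\text{if }\tau\ge2.3\,.\end{cases}
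\end{equation}
Using $\sin\theta\ge2\theta/\pi$ and $\int_0^\infty K_0=\pi/2$ in \eqref{h}, we get $h(s)\le\pi/(4\sqrt{\mu s})$. This gives the first line.

For $s=e^{-t}\le1$, put $e_1(t)=h(s)-t$. With $H_k=1+\dots+1/k$, the series for $K_0$ reads
$$2K_0(\xi)=tI_0(\xi)+2\sum_{k\ge1}H_k\frac{(\mu s)^k}{k!^2}\,.$$
Here $1\le I_0(\xi)\le e^{\mu s}$, and the sum is at most $\mu se^{\mu s/2}$. Hence
$$0\le e_1(t)\le2\mu e^{3\mu s/2}(t+1)e^{-t}\,.$$
Thus $e_1\le1.02$ for $t\ge0$, and $e_1\le0.673(t+1)e^{-t}\le0.274$ for $t\ge2$. If $\tau=h(e^{-t})$, then $S(\tau)-e^{-\tau}=e^{-\tau}(e^{e_1}-1)$. When $\tau\ge1.02$ we have $t\ge0$, which gives the second line. When $\tau\ge2.3$ we have $t\ge2$, and the third line follows from
$$e^{e_1}-1\le1.151\,e_1\le1.151\cdot0.673\,e^{0.274}(\tau+1)e^{-\tau}\,.$$

We insert \eqref{S} in \eqref{cake}. On the first interval we use $e^\tau-1-\tau\le0.76$. On the second we use $\tau^3e^{-\tau}\le1.22$ and $1-(1+\tau)e^{-\tau}\le0.67$. We extend the third integral to $(0,\infty)$. The right-hand side of \eqref{cake} is then at most
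$$(2.09+5.56+2.30)\,c^4+(1.6+16.1+53.6)\,c^6\le10c^4+72c^6\,.$$
With \eqref{Jensen}, this proves \eqref{down}.
\end{proof}

We now go in the opposite direction and transplant a profile to the point $x_\alpha$ of \eqref{a}.

\begin{Step}\label{StTransplant}
We have
\begin{equation}\label{beta}
\log\beta\le\tfrac{16}7\left(\sqrt a-1.115\right).
\end{equation}
Moreover, for every $c$-profile $y$, there is $\tilde\eta\in\left[0,\frac{ac^2}{1+ac^2}\right]$ such that, with $\lambda=\sqrt{1-\tilde\eta^2}$,
\begin{equation}\label{up}
\frac{\Sigma_\alpha}\pi\ge\mathcal F(\lambda y)+\frac{\tilde\eta(1+\tilde\eta)}\beta-R\,,
\end{equation}
where
\begin{equation}\label{R}
R=\min\left\{\beta\left(3c^4+62.25\,c^6\right),\ 384c^4+\beta(c^{-2}+6)e^{-1/(2c^2)}\right\}.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StTransplant}]
Let $g=4\pi G_\alpha(x_\alpha,\cdot)$, so that $a=\beta\int g^2ds$. Since $g$ is analytic away from $x_\alpha$, the function $s(\tau)=|\{g>\tau\}|/\pi$ is continuous and decreasing, with inverse $g^*$. Since $\rho_\alpha(x_\alpha)=1$, we have $e^\tau s(\tau)\to1$ as $\tau\to\infty$. Let
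$$N(\tau)=1+\beta\int_0^{s(\tau)}g^*ds\,.$$
The equation for $g$ gives $\int_{\{g=\tau\}}|\nabla g|=4\pi N(\tau)$ for a.e. $\tau$. The coarea formula and the isoperimetric inequality then give, as measures in $\tau$,
\begin{equation}\label{iso}
\frac{d\tau}N\le-\frac{ds}s\,.
\end{equation}
We set
$$\zeta(\tau)=\int_\tau^\infty\frac{dr}{r^2N(r)}\,,\qquad j=\tau\zeta\,,\qquad b=\frac1\zeta=\frac\tau j\,.$$
Then $1/N\le j\le1$, and $b$ is an increasing bijection of $(0,\infty)$ with $b'=1/(j^2N)$.

The function $Nj'=N\zeta-1/\tau$ vanishes at infinity and has differential $\zeta\,dN=\beta j\,ds$. So $0\le Nj'\le\beta s$, and \eqref{iso} gives
\begin{equation}\label{j}
j\ge1-\beta s\,.
\end{equation}
Write $t=\log(1/s)$. By \eqref{j}, $b-t\to0$ as $\tau\to\infty$. If $\beta s<1$, then \eqref{iso} and \eqref{j} give
$$b\ge t-\int_0^s\left(\frac1{(1-\beta r)^2}-1\right)\frac{dr}r=t+\log(1-\beta s)-\frac{\beta s}{1-\beta s}\,.$$
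We have $\tau=jb\ge(1-\beta s)b$ and $(1-r)\log(1-r)\ge-r$. Therefore
\begin{equation}\label{glow}
g^*(s)\ge t-\beta s(t+2)\quad\text{for }0<s<1/\beta\,.
\end{equation}
This includes the values $s\ge|\Omega|/\pi$, because in this range the right-hand side stays nonpositive once it has become so.

We multiply \eqref{glow} by $\chi(s)=\log_+\frac1{2\beta s}$, which satisfies $\beta\int\chi^2ds=1$. The Cauchy-Schwarz inequality gives
$$\sqrt a\ge\beta\int g^*\chi\,ds\ge\tfrac{13}{16}+\tfrac7{16}\log(2\beta)\,,$$
and \eqref{beta} follows.

Now let $\psi(t)=y(t)/t$, $\Phi(\tau)=\tau\psi(b(\tau))=j\,y(b)$ and $z=\Phi(g)$. The function $\Phi$ is bounded and Lipschitz, with $\Phi(0)=0$ and $\int\Phi'^2N\,d\tau<\infty$. So $z\in H^1_0$, and $0\le z\le cg$. We integrate by parts, noting that $\Phi^2/\tau$ and $y^2/t$ vanish at $0$ and at $\infty$, and we use $\tau^2Nb'=b^2$. This gives
\begin{align*}
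Q_\alpha(z)&=\int_0^\infty\Phi'^2N\,d\tau+\int_0^\infty\frac{\Phi^2}\tau\,dN=\int_0^\infty\tau^2N\left(\left(\Phi/\tau\right)'\right)^2d\tau\\
&=\int_0^\infty t^2\psi'^2dt=\int_0^\infty y'^2dt=1\,.
\end{align*}
Let $\theta=\beta\int z^2ds\le ac^2$ and $\tilde u=z/\|\nabla z\|_2$. The quantities associated with $\tilde u$ in \eqref{uv} are $\tilde\eta=\theta/(1+\theta)$ and $\tilde v=\lambda z$. Thus
\begin{equation}\label{test}
\frac{\Sigma_\alpha}\pi\ge\int F(\lambda z)\,ds+\frac{\tilde\eta(1+\tilde\eta)}\beta\,.
\end{equation}

Let $s=e^{-t}$ with $t>0$. Since $y(b)\ge y(t)\min(1,b/t)$, inequalities \eqref{j} and \eqref{glow} give
$$\Phi(g^*(s))\ge y(t)-\beta\,\frac{y(t)}t\,(t+2)e^{-t}\,.$$
When $s\ge\min(1/\beta,|\Omega|/\pi)$, this holds because the right-hand side is nonpositive. Since $F$ is convex and increasing on $[0,\infty)$,
\begin{equation}\label{loss}
F(\lambda y(t))-F(\lambda\Phi(g^*(s)))\le\beta\,\frac{y(t)}tF'(y(t))\,(t+2)e^{-t}\,.
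\end{equation}
By \eqref{Psi}, it follows that
$$\mathcal F(\lambda y)-\int F(\lambda z)\,ds\le\beta\int_0^\infty\Psi(t)(t+2)e^{-2t}dt=\beta\left(3c^4+62.25\,c^6\right).$$
Alternatively, the left-hand side of \eqref{loss} is at most $F(ct)\le\frac12c^4t^4e^{t/2}$ for $t\le1/(2c^2)$. For larger $t$ it is at most $2\beta(t+2)$, because $y^2\le t$. Integrating against $e^{-t}dt$ gives the second bound in \eqref{R}. With \eqref{test}, this proves \eqref{up}.
\end{proof}

\begin{Step}\label{StAC}
Assertions {\rm(a)} and {\rm(c)} hold.
\end{Step}

\begin{proof}[Proof of Step \ref{StAC}]
For (a), we use the profile of the standard bubble. Given $T>0$, let $\ell>0$ solve $\ell-1+e^{-\ell}=T$, and define $q(t)\in[0,\ell)$ by $e^{\ell-q}-1=(e^\ell-1)e^{-t}$. Then $q'=1-e^{q-\ell}$ and $\int q'^2dt=T$, so $y=q/\sqrt T$ is a $c$-profile with $c^2=1/T$. Since $e^{-t}dt=e^{-q}dq/(1-e^{-\ell})$,
\begin{equation}\label{bubble}
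\mathcal F(\lambda y)\ge\int_0^\ell F\left(\lambda q/\sqrt T\right)e^{-q}dq\,.
\end{equation}
Let $T\to\infty$ in \eqref{up}. Then $\lambda^2=1-O(T^{-2})$ and $R\to0$. Setting $q=T+r$ and using Fatou's lemma, we get $\Sigma_\alpha/\pi\ge\int_{-\infty}^1e^rdr=e$.

Assume now that $a\le3/2$, so that $\beta\le1.29$ by \eqref{beta}. We take $\eta_0=0.1125$ and $T=12(1-\eta_0^2)=11.848125$. Then $\tilde\eta\le\eta_0$, $\ell\ge12.848$ and $R\le0.076$. Also $12\lambda^2/T\ge1+\eta_0^2-\tilde\eta^2$. By \eqref{bubble} and the convexity of $r\mapsto e^r-1-r$,
$$\mathcal F(\lambda y)\ge\int_0^\ell e^{q^2/12-q}dq-\frac76+(\eta_0^2-\tilde\eta^2)\int_{12}^\ell\frac{q^2}{12}\left(e^{q^2/12}-1\right)e^{-q}dq\,.$$
The last integral is at least $12(e^{0.848}-1-e^{-12})\ge16$. Moreover
$$\int_0^{12}e^{q^2/12-q}dq=12e^{-3}\int_0^1e^{3r^2}dr\ge12e^{-3}\sum_{k=0}^8\frac{3^k}{k!\,(2k+1)}\ge2.52\,,$$
$$\int_{12}^\ell e^{q^2/12-q}dq\ge\int_0^{0.848}\left(e^r+\frac{r^2+r^3}{12}\right)dr\ge1.36\,.$$
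The function $16(\eta_0^2-\tilde\eta^2)+\tilde\eta(1+\tilde\eta)/1.29$ is concave in $\tilde\eta$ and exceeds $0.097$ at $0$ and at $\eta_0$. Thus \eqref{up} gives
$$\Sigma_\alpha/\pi\ge2.52+1.36-\tfrac76+0.097-0.076>2.73>e\,,$$
which proves (a).

For (c), we use the following fact: for each $\varepsilon\in(0,1)$ there is $M\ge2$ such that
\begin{equation}\label{IMNS}
\int_{\{y>M\}}e^{y^2}\left(1-\frac{1+\varepsilon}{y^2}\right)e^{-t}dt\le e\quad\text{whenever }y(0)=0,\ \int_0^\infty y'^2dt\le1\,.
\end{equation}
This follows from \cite[Theorem 1.2]{IMNS}, for radial functions on the unit disk and $t=-\log|x|^2$. Indeed, by case (3) of that theorem with $p=1$, the supremum for a continuous cut-off of this nonlinearity is not attained and equals $e$.

Let $y$ be a $c$-profile with $c$ small. Where $y\le(1-\varepsilon)/c$, we have $y^2\le(1-\varepsilon)t$, hence $F(y)\le\frac12c^4t^4e^{(1-\varepsilon)t}$. On the complementary set we use \eqref{IMNS}. We get
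$$\mathcal F(y)\le12\varepsilon^{-5}c^4+e\left(1-\frac{(1+\varepsilon)c^2}{(1-\varepsilon)^2}\right)^{-1}.$$
Since $\varepsilon$ is arbitrary, $\mathcal F(y)\le e(1+c^2+o(c^2))$, uniformly over $c$-profiles. Then (c) follows from \eqref{down} with $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MainProp} (ended)]
It remains to prove (d). Suppose that $u\ge0$ is an extremal with
$$X:=X_\alpha(u)\ge a>3/2\,.$$
Let $\eta,v$ be as in \eqref{uv}, let $c=c_\alpha(v)$, and let $\Sigma=\Sigma_\alpha/\pi$, so that $\Sigma\ge e$ by (a). We set
$$\omega=\frac1{\beta\Sigma X}\,,\qquad\delta=1-\omega\,,\qquad\kappa=Xc^2\,,\qquad\sigma=\frac\eta{1-\eta}\,.$$
We have $\omega\le2/(3e\beta)$. Using (b), we get
\begin{equation}\label{delta}
\delta\ge4/9\,,\qquad\text{and}\qquad\delta\ge2/3\ \text{ if }\beta\ge3/4\,.
\end{equation}
By \eqref{uv} and \eqref{X}, $\int v^2ds=\omega\eta^2\int v^2e^{v^2}ds$. Then \eqref{c} gives
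$$\kappa=\frac{\eta(1-\eta)}{1-\omega\eta^2}=\frac\sigma{1+2\sigma+\delta\sigma^2}\,,$$
and consequently
\begin{equation}\label{kappa}
\kappa<\frac12\,,\qquad\sigma\ge\frac\kappa{1-2\kappa}\,,\qquad\eta\ge\frac\kappa{1-\kappa}\,.
\end{equation}

We apply Step \ref{StProfile} to $v$, and then Step \ref{StTransplant} to the resulting profile. Since $a\le X$, we have $\tilde\eta\le\bar\eta:=\kappa/(1+\kappa)$. By \eqref{kappa},
\begin{equation}\label{d}
d:=\frac{\eta^2-\tilde\eta^2}{c^2}\ge\frac{4\kappa^3}{c^2}\,.
\end{equation}
Combining \eqref{down} and \eqref{up} gives
$$\mathcal E:=10c^4+72c^6+R\ge\Sigma(e^d-1)-\frac{\eta(1+\eta)-\tilde\eta(1+\tilde\eta)}\beta\,.$$
We use $e^d-1\ge d+d^2/2$ and $1/\beta=\Sigma\omega\kappa/c^2$, together with the identity $\eta^2-\omega\kappa\eta(1+\eta)=\delta\kappa\sigma$. This yields
\begin{equation}\label{gain}
\mathcal E\ge\Sigma\left(\frac{\Xi(\tilde\eta)}{c^2}+\frac{d^2}2\right),\qquad\Xi(r)=\delta\kappa\sigma+\omega\kappa r-(1-\omega\kappa)r^2\,.
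\end{equation}

The function $\Xi$ is concave, so $\Xi(\tilde\eta)\ge\min(\Xi(0),\Xi(\bar\eta))$. We have
$$\Xi(0)\ge\frac{\delta\kappa^2}{1-2\kappa}\ge8\delta\kappa^3\,,\qquad\Xi(\bar\eta)=\Xi(0)+\frac{\kappa^2\left(2\kappa-\delta(1+2\kappa)\right)}{(1+\kappa)^2}\,.$$
In particular, $\Xi(\bar\eta)\le\Xi(0)$ if $\delta\ge1/2$. Moreover
\begin{align*}
\frac{\Xi(\bar\eta)}{\kappa^3}&\ge\frac2{(1+\kappa)^2}+\delta\,\frac{2+5\kappa}{1-3\kappa^2-2\kappa^3}\\
&\ge2(1-2\kappa+3\kappa^2-4\kappa^3)+\delta(2+5\kappa+6\kappa^2+19\kappa^3)\,.
\end{align*}
The cubic terms may be dropped, since $19\delta\ge8$. By \eqref{d}, we also have $d^2/(2c^4)\ge8X^4\kappa^2\ge12X^3\kappa^2$. Therefore \eqref{gain} implies
\begin{equation}\label{lower}
\frac{\mathcal E}{ec^4}\ge X^3\Big(\min\left\{8\delta,\ 2-4\kappa+6\kappa^2+\delta(2+5\kappa+6\kappa^2)\right\}+12\kappa^2\Big),
\end{equation}
and the entry $8\delta$ can be omitted when $\delta\ge1/2$. On the other hand, \eqref{R} and $c^2\le2\kappa/3$ give
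\begin{equation}\label{upper}
\frac{\mathcal E}{ec^4}\le\frac{10+3\beta+(48+41.5\beta)\kappa}e\,.
\end{equation}
Let $Y=(2X/3)^3\ge1$. We reach a contradiction in each of three cases.

\smallskip\noindent\emph{Case 1: $\beta\le3/4$.} By \eqref{lower} with $\delta\ge4/9$, and by \eqref{upper},
$$\min\left\{12+40.5\kappa^2,\ 9.75-6\kappa+69.75\kappa^2\right\}\le4.51+29.2\kappa\,.$$
This has no real solution, since $29.2^2<4\cdot7.49\cdot40.5$ and $35.2^2<4\cdot5.24\cdot69.75$.

\smallskip In the other two cases $\beta\ge3/4$, so \eqref{delta} and \eqref{lower} give
\begin{equation}\label{lower2}
\frac{\mathcal E}{ec^4}\ge Y\left(11.25-2.25\kappa+74.25\kappa^2\right).
\end{equation}

\noindent\emph{Case 2: $\beta\ge3/4$ and $X\le16$.} The inequality $\frac{16}7(\sqrt X-1.115)\le\log(1.29\,Y)$ holds at $X=3/2$ and at $X=16$. By concavity in $\sqrt X$, it holds in between. So \eqref{beta} gives $\beta\le1.29\,Y$, and \eqref{upper} and \eqref{lower2} imply
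$$11.25-2.25\kappa+74.25\kappa^2\le5.11+37.4\kappa\,.$$
This has no real solution, since $39.65^2<4\cdot6.14\cdot74.25$.

\smallskip\noindent\emph{Case 3: $\beta\ge3/4$ and $X>16$.} Here $T:=c^{-2}=X/\kappa>2X>32$, and \eqref{beta} gives $\log\beta\le4X/7\le2T/7$. By the second bound in \eqref{R},
$$\mathcal E/c^4\le10+72/T+384+T^2(T+6)e^{-3T/14}<440\,.$$
But \eqref{lower2} gives $\mathcal E/c^4\ge10\,eY>10^4$.

\smallskip This proves (d) and completes the proof of Proposition \ref{MainProp}.
\end{proof}

\end{document}
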